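\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}{Claim}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title{A short proof of the flow theorems for signed graphs without long barbells}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two cornerstones of flow theory for unsigned graphs are Seymour's $6$-flow theorem and Tutte's equivalence of modulo flows and integer flows. Lu, Luo, Schubert, Steffen and Zhang extended both to flow-admissible signed graphs without long barbells, the second for $k=3$ and $k\ge 5$. We give a short proof of their theorem which assumes no earlier result on flows and uses only Menger's theorem and elementary linear algebra. It rests on a rounding lemma and on the construction of one closed trail. Their theorems on sums of $2$-flows and on circular flow numbers also follow from the rounding lemma.
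\end{abstract}

\section{Introduction}

For unsigned graphs, Tutte \cite{Tutte49} showed that every modulo $k$-flow can be turned into an integer $k$-flow, and Seymour \cite{Seymour} showed that every bridgeless graph has a nowhere-zero $6$-flow. For signed graphs the first statement is false. The analog of the second is a conjecture of Bouchet \cite{Bouchet}; a recent preprint \cite{EH} obtains the bound $8$. Both statements can be recovered when long barbells are excluded.

\begin{theorem}{\rm (Lu, Luo, Schubert, Steffen and Zhang \cite{LLSSZ})}\label{TH: main}
Let $(G,\sigma)$ be a signed graph without long barbells.
\begin{itemize}
\item[(1)] For odd $k\ge 3$, every $\Z_k$-flow of $(G,\sigma)$ is congruent modulo $k$ to a $k$-flow with the same orientation.
\item[(2)] If $(G,\sigma)$ is flow-admissible, then it has a nowhere-zero $6$-flow.
\item[(3)] If $(G,\sigma)$ is flow-admissible and $k=3$ or $k\ge 5$, then it has a nowhere-zero $\Z_k$-flow if and only if it has a nowhere-zero $k$-flow.
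\end{itemize}
\end{theorem}

These are Theorems 3.5, 3.3 and 3.4 of \cite{LLSSZ}; we use the numbering of the arXiv version. Statement (3) is immediate from (1) for odd $k$ and from (2) for even $k$. Flow-admissibility is assumed in the abstract of \cite{LLSSZ} but is not repeated in Theorem 3.4 there. By (1) it is unnecessary for odd $k$. For even $k$ it is needed, as a single negative loop with value $k/2$ shows.

In \cite{LLSSZ}, statement (1) is proved through nine claims on directed trails and tadpoles. Statement (2) is reduced, by means of Seymour's theorem and a flow extension lemma from \cite{LLZ}, to the following result.

\begin{theorem}{\rm (Khelladi \cite{Khelladi}, as quoted in \cite{LLSSZ})}\label{TH: Khelladi}
Theorem~\ref{TH: main}-(2) holds when $G$ is $3$-edge-connected.
\end{theorem}

Another route to (2) goes through the $\Z_2\times\Z_3$-flows of DeVos \cite{DeVos} (see also \cite{DLLLZZ}). Cubic graphs without two disjoint unbalanced circuits are the hardest case in \cite{DeVos}. They are handled by finding a balanced circuit with two unbalanced chords, using Tutte's theorem on peripheral circuits and a lexicographic rerouting argument.

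In Section~\ref{M-I-flow} we prove Theorem~\ref{TH: main} without using any of these results. Statement (1) is obtained by rounding $f/k$, where $f$ is the given modulo flow (Lemma~\ref{LE: rounding}). For (2) we run Seymour's construction directly on the signed graph. The difficulty is to start it, and Lemma~\ref{LE: trail} does so with a minimum signature and Menger's theorem. No reduction to cubic graphs is made, and the theorems of Seymour and Khelladi come out as special cases. Section~\ref{Sum-flow} contains two more applications of rounding.

Several ideas are borrowed. The proof of Lemma~\ref{LE: rounding} is the standard extreme point argument. It appears for circular flows, together with the closing parity count, in \cite[Lemma 5.2 and Theorem 5.6]{LLSSZ}. Han, Li, Luo and Zhou \cite[Section 3]{HLLZ} use it with a prescribed boundary to convert $\Z_6$-flows of general signed graphs by half-integral rounding. Our observation is that the parity count survives a prescribed boundary and then replaces the whole tadpole analysis. In the proof of (2), the general scheme is Seymour's \cite{Seymour}, the use of two edge-disjoint paths in place of a circuit follows DeVos and Nurse \cite{DN}, and the idea of starting from two negative chords is taken from DeVos \cite{DeVos}. What we add is Lemma~\ref{LE: trail} with its short proof.

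\section{Notations and Terminology}

Graphs are finite and may have loops and parallel edges. We write $V=V(G)$ and $E=E(G)$. For $X\subseteq V$, let $\delta(X)$ be the set of edges between $X$ and $V\setminus X$. A graph is {\em $m$-edge-connected} if $|\delta(X)|\ge m$ whenever $\emptyset\ne X\ne V$. A {\em trail} is a walk without repeated edges. A single vertex counts as a path and as a closed trail.

In a signed graph $(G,\sigma)$, each edge $e$ has a sign $\sigma(e)=\pm1$. The set of negative edges of a subgraph $H$ is $E_N(H)$. A circuit is {\em unbalanced} if it has an odd number of negative edges, and a subgraph with no such circuit is {\em balanced}. A {\em long barbell} consists of two vertex-disjoint unbalanced circuits and a path joining them. So in a connected signed graph without long barbells, any two unbalanced circuits have a common vertex.

An {\em orientation} $\tau$ gives the two half-edges $h,h'$ of each edge $e$ values $\pm1$ with $\tau(h)\tau(h')=-\sigma(e)$. We fix one and omit it from the notation. The {\em boundary} of a mapping $f$ from $E$ to an abelian group is
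$$\partial f(v)=\sum_{h\text{ at }v}\tau(h)f(e_h),$$
where $e_h$ is the edge containing $h$. We call $f$ a {\em flow} if $\partial f=0$, and a {\em $k$-flow} if moreover its values are integers of absolute value less than $k$. A {\em $\Z_k$-flow} is a flow with values in $\Z_k$. A flow is {\em nowhere-zero} if it does not take the value $0$, and $(G,\sigma)$ is {\em flow-admissible} if it has a nowhere-zero integer flow.

Put $\partial f(X)=\sum_{v\in X}\partial f(v)$. Adding up the contributions of each edge gives
\begin{equation}\label{EQ: sum}
\partial f(X)=\sum_{e\in\delta(X)}\pm f(e)+2\sum_{e\in E_N(G[X])}\pm f(e),\tag{$*$}
\end{equation}
where the signs do not depend on $f$.

{\em Switching} at $v$ negates $\tau$ on the half-edges at $v$, and $\sigma$ on $\delta(\{v\})$. Its only effect on $\partial f$ is to negate $\partial f(v)$, so it preserves flows. It also preserves the balance of each circuit. A balanced subgraph can be made all-positive by switching at some of its vertices.

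\begin{observation}\label{OB: basic}
(1) A closed trail with an even number of negative edges is the support of a $2$-flow.

(2) If $T$ is an all-positive tree and $\partial f(V(T))=0$, then $f$ can be changed on $E(T)$ so that $\partial f$ vanishes at every vertex of $T$.
\end{observation}

\begin{proof}
For (1), follow the trail and assign values $\pm1$ so that consecutive half-edges cancel at each visit to a vertex. The direction of the flow reverses at each negative edge, so the last half-edge cancels the first. For (2), correct the boundary at a leaf using its edge, delete the leaf, and repeat. Since $\partial f(V(T))$ never changes, the last vertex has boundary $0$ as well.
\end{proof}

\section{Integer flows and modulo flows}\label{M-I-flow}

\subsection{From modulo flows to integer flows}

Theorem~\ref{TH: main}-(1) is a consequence of the following lemma.

\begin{lemma}\label{LE: rounding}
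Let $(G,\sigma)$ be a connected signed graph without long barbells. Let $x:E\to\R$ be such that $\partial x$ is integer-valued and $\partial x(V)$ is even. Then there is $y:E\to\Z$ with $\partial y=\partial x$ and $\lfloor x(e)\rfloor\le y(e)\le\lceil x(e)\rceil$ for every edge $e$.
\end{lemma}

\begin{proof}
Among all real-valued $y$ with $\partial y=\partial x$ and $\lfloor x\rfloor\le y\le\lceil x\rceil$, choose one for which $F=\{e: y(e)\notin\Z\}$ is smallest. Suppose that $F\neq\emptyset$, and let $W$ be the set of ends of edges in $F$.

No nonzero real flow $z$ has its support in $F$, for otherwise we could increase $t$ from $0$ until $y+tz$ first takes a new integer value. Such flows are the solutions of $|W|$ homogeneous linear equations in $|F|$ unknowns, so $|F|\le|W|$. On the other hand, the graph $(W,F)$ has no vertex of degree one, since $\partial y$ is integer-valued. Hence it is $2$-regular. Its components are unbalanced circuits by Observation~\ref{OB: basic}-(1), and so there is only one component.

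Switch so that this circuit has exactly one negative edge $e_0$. The integer $\partial y(V)$ remains even. But by \eqref{EQ: sum}, $\frac12\partial y(V)$ differs from $\pm y(e_0)$ by an integer. This contradicts $e_0\in F$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{TH: main}-(1).}
We may assume that $G$ is connected. Represent the $\Z_k$-flow by $f:E\to\Z$ and put $x=f/k$. Then $\partial x$ is integer-valued. Since $k\,\partial x(V)=\partial f(V)$ is even by \eqref{EQ: sum} and $k$ is odd, $\partial x(V)$ is even. Take $y$ as in Lemma~\ref{LE: rounding}. Then $f-ky=k(x-y)$ is a $k$-flow congruent to $f$ modulo $k$.
\hfill$\Box$

\subsection{Integer flows}

The next lemma provides the first step of the construction of a $6$-flow. Its opening remark on minimum signatures is well known (see e.g.\ \cite{RZ}).

\begin{lemma}\label{LE: trail}
Let $(G,\sigma)$ be a $3$-edge-connected signed graph without long barbells in which no sequence of switchings decreases $|E_N(G)|$. Let $e_1=ab$ and $e_2=cd$ be distinct negative edges. Then there is a closed trail through $a,b,c,d$ which has an even number of negative edges and has an all-positive spanning tree.
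\end{lemma}

\begin{proof}
At least half of the edges of each cut $\delta(X)$ are positive, since otherwise we could switch at all vertices of $X$. Thus the spanning subgraph $K$ formed by the positive edges is $2$-edge-connected.

Suppose first that $K$ has an $a$--$b$ path and a $c$--$d$ path with no common edge. With $e_1$ and $e_2$ they form two edge-disjoint unbalanced circuits. These circuits meet, so the two paths meet, and the union of the circuits is the required closed trail.

Now suppose that $K$ has no such paths. By Menger's theorem, $K$ has two edge-disjoint $a$--$b$ paths $P$ and $Q$. Take two edge-disjoint $c$--$a$ paths in $K$, and stop each at its first vertex in $P\cup Q$. Together they form a trail $R$ through $c$ which has both ends in $P\cup Q$ and uses no edge of $P\cup Q$. (If $c$ lies in $P\cup Q$, then $R$ is the vertex $c$.) In the same way construct a trail $S$ through $d$.

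None of $R\cup S$, $R\cup P\cup S$ and $R\cup Q\cup S$ is connected, since it would then contain a $c$--$d$ path edge-disjoint from $P$ or from $Q$. So $R$ and $S$ are disjoint, and neither $P$ nor $Q$ meets both of them. After exchanging $P$ and $Q$ if necessary, both ends of $R$ therefore lie on $P$ and both ends of $S$ lie on $Q$. Replace the segment of $P$ between the ends of $R$ by $R$, and the segment of $Q$ between the ends of $S$ by $S$; either segment may be a single vertex. We obtain two edge-disjoint $a$--$b$ trails in $K$, one through $c$ and one through $d$. Their union is the required closed trail.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{TH: main}-(2).}
Let $(G,\sigma)$ be a counterexample with as few edges as possible. We may assume that $G$ is connected.

\begin{claim}\label{CL: connected}
$G$ is $3$-edge-connected.
\end{claim}

\begin{proof}
Suppose that $1\le|\delta(X)|\le2$, and let $e\in\delta(X)$. One side of the cut, say $G[X]$, is balanced. Switch so that $e$ and all edges of $G[X]$ are positive. By \eqref{EQ: sum} and flow-admissibility, $\delta(X)$ has a second edge $e'$, and every integer flow $f$ satisfies $|f(e)|=|f(e')|$.

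Contract $e$, keeping all other edges. The result is flow-admissible. It has no long barbell, because two disjoint unbalanced circuits in it would give two in $G$. Hence it has a nowhere-zero $6$-flow. By Observation~\ref{OB: basic}-(2), this extends to an integer flow $f$ of $G$. Since $|f(e)|=|f(e')|$, the extension is a nowhere-zero $6$-flow, a contradiction.
\end{proof}

Switch so that $|E_N(G)|$ is minimum. If $E_N(G)=\emptyset$, let $C_0$ be a single vertex. Otherwise there are two negative edges $e_1,e_2$, since by \eqref{EQ: sum} with $X=V$ every integer flow would vanish on a unique negative edge. In this case put $D_0=\{e_1,e_2\}$ and let $C_0$ be the closed trail of Lemma~\ref{LE: trail}. Its all-positive spanning tree together with $e_1$ contains an unbalanced circuit, so $G-V(C_0)$ is balanced. Thus in both cases, after switching outside $V(C_0)$, we may assume that $G-V(C_0)$ is all-positive.

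\begin{claim}\label{CL: partition}
There are all-positive closed trails $C_1,\dots,C_t$, where $t\ge0$, such that the sets $V_i=V(C_i)$, $0\le i\le t$, partition $V$, and for each $i\ge1$ some set $D_i$ of two edges joins $V_i$ to $V_0\cup\dots\cup V_{i-1}$.
\end{claim}

\begin{proof}
Suppose that $U=V_0\cup\dots\cup V_{i-1}$ has been constructed and $U\neq V$. Choose a minimal nonempty set $B\subseteq V\setminus U$ which is joined to $V\setminus(U\cup B)$ by at most one edge; the set $V\setminus U$ is a candidate. Then $G[B]$ is $2$-edge-connected, since otherwise one side of a cut of size at most one in $G[B]$ would be a smaller candidate. By Claim~\ref{CL: connected}, there is a set $D_i$ of two edges between $B$ and $U$. Let $C_i$ be the union of two edge-disjoint paths in $G[B]$ between their ends in $B$, or a single vertex if these ends coincide.
\end{proof}

\begin{claim}\label{CL: Z3}
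There is a $\Z_3$-flow $f$ which is nonzero on every edge outside $C_0\cup\dots\cup C_t$.
\end{claim}

\begin{proof}
Start with $f=1$ on all edges, and treat $i=t,t-1,\dots,0$ in turn. In \eqref{EQ: sum} with $X=V_i$, both edges of $D_i$ have a nonzero coefficient modulo $3$: it is $\pm1$ if $i\ge1$ and $\pm2$ if $i=0$. Every element of $\Z_3$ is a sum of two nonzero elements, so we can give these edges nonzero values for which $\partial f(V_i)=0$. (If $i=0$ and $E_N(G)=\emptyset$, then $\partial f(V_0)=\partial f(V)=0$ already.) Now apply Observation~\ref{OB: basic}-(2) to an all-positive spanning tree of $C_i$, so that $\partial f$ vanishes on $V_i$. No edge changed in this step has an end in $V_{i+1}\cup\dots\cup V_t$, so the boundary there stays zero.
\end{proof}

\noindent{\bf Final step.}
By Theorem~\ref{TH: main}-(1), there is a $3$-flow $f_1$ congruent to $f$ modulo $3$. By Observation~\ref{OB: basic}-(1), there is a $2$-flow $f_2$ with support $E(C_0\cup\dots\cup C_t)$. The flow $2f_1+f_2$ takes values in $\{\pm1,\pm3,\pm5\}$ on this support and in $\{\pm2,\pm4\}$ elsewhere. It is a nowhere-zero $6$-flow, a contradiction. This proves (2), and with it all of Theorem~\ref{TH: main}.
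\hfill$\Box$

\section{Sum of $2$-flows and circular flow numbers}\label{Sum-flow}

Applied to each component, Lemma~\ref{LE: rounding} rounds any real flow of a signed graph without long barbells to an integer flow. This yields two further results of \cite{LLSSZ}. The first extends a theorem of Little, Tutte and Younger \cite{LTY}, and its proof no longer depends on the parity of $k$.

\begin{theorem}{\rm (Lu et al.\ \cite[Theorem 4.3]{LLSSZ})}
For $k\ge2$, every non-negative $k$-flow $f$ of a signed graph without long barbells is a sum of $k-1$ non-negative $2$-flows with the same orientation.
\end{theorem}

\begin{proof}
The case $k=2$ is trivial. For $k\ge3$, round $f/(k-1)$ to an integer flow $y$. It has values in $\{0,1\}$, equals $0$ where $f=0$, and equals $1$ where $f=k-1$. So $f-y$ is a non-negative $(k-1)$-flow, and induction applies.
\end{proof}

A {\em circular $r$-flow} is a real flow $f$ with $1\le|f(e)|\le r-1$ for all $e$. For a flow-admissible signed graph, let $\Phi_c(G,\sigma)$ be the least $r\ge2$ for which one exists; the minimum is attained by compactness. Let $\Phi_i(G,\sigma)$ be the least $k\ge2$ for which there is a nowhere-zero $k$-flow. The following proof is in substance the one in \cite{LLSSZ}.

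\begin{theorem}{\rm (Lu et al.\ \cite[Theorem 5.6]{LLSSZ})}
Every flow-admissible signed graph $(G,\sigma)$ without long barbells satisfies $\Phi_i(G,\sigma)=\lceil\Phi_c(G,\sigma)\rceil$.
\end{theorem}

\begin{proof}
A nowhere-zero $k$-flow is a circular $k$-flow, and rounding a circular $r$-flow gives a nowhere-zero $\lceil r\rceil$-flow.
\end{proof}

\end{document}
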